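\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\rmO}{\mathsf{O}}

\title{Verifying Boolean function monotonicity\\ is (almost) as hard as testing it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every interactive proof of proximity for monotonicity of Boolean functions on $\zo^n$ has complexity (communication plus queries) $\tilde\Omega(\sqrt n)$. This holds at a fixed distance, with private coins and any number of rounds, and it matches the tester of \cite{KMS18}, which has no prover. The verifier needs $\tilde\Omega(\sqrt n)$ queries even when it is handed a written proof of length $2^{\Omega(\sqrt n)}$. For unateness, in contrast, a prover does help: the complexity is $\tilde\Theta(\sqrt n)$, whereas testing takes $\tilde\Theta(n^{2/3})$ queries.
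\end{abstract}

\section{Introduction}

A property tester reads a few bits of a huge object and decides whether the object has a property or is far from having it. An \emph{interactive proof of proximity} (IPP) \cite{EKR04,RVW13} lets the tester, now called the verifier, talk to an untrusted prover who sees the whole object. This can make a large difference, since a single short message may reduce the number of queries exponentially \cite{GR18}.

We ask how much a prover can help with monotonicity. A function $f:\zo^n\to\zo$ is \emph{monotone} if changing input bits from $0$ to $1$ never decreases it. It is \emph{unate} if $f(x\oplus z)$ is monotone for some $z\in\zo^n$. It is \emph{$\eps$-far} from a property if at least $\eps2^n$ of its values must be changed to obtain the property.

Without a prover the exponent is known. Khot, Minzer and Safra \cite{KMS18} test monotonicity with $\tilde O(\sqrt n/\eps^2)$ queries, and Chen, Chen, Cui, Pires and Stockwell \cite{CCCPS25} showed that adaptive testers cannot improve the exponent $1/2$. Their bound says very little about proofs. Turning a $p$-bit proof into a tester costs a factor of $2^p$, so the bound is consistent with a protocol that uses $O(\log n)$ bits and $O(1)$ queries.

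\subsection{Our Results}

Throughout, $p$ is the number of bits sent by the prover, $v$ is the number sent by the verifier, and $q$ is the number of queries. The \emph{complexity} of an IPP is $p+v+q$. Our main result is a lower bound on $q$ that allows the prover exponentially many bits.

\begin{theorem}\label{thm:main}
There is a constant $\eps_0>0$ such that every IPP for monotonicity, or for unateness, with distance parameter $\eps_0$ and $p\cdot2^v\le2^{\sqrt n/5}$ makes $q=\Omega(\sqrt n/\log^2n)$ queries. The verifier may be adaptive, have two-sided error, and use private coins and any number of rounds.
\end{theorem}

The case $v=0$ says that a written (Merlin--Arthur) proof of length $2^{\sqrt n/5}$ saves at most a polylogarithmic factor in queries. This length is optimal up to a factor of $\log n$ in the exponent.\footnote{Every monotone function is $(\eps/4)$-close to the sign of a polynomial of degree $O(\sqrt n/\eps)$ \cite{BT96}, which has a description of $n^{O(\sqrt n/\eps)}$ bits. The verifier checks without queries that the described function is $(\eps/4)$-close to monotone, and compares it with $f$ on $O(1/\eps)$ random points.} The case $p=v=0$ recovers the tester lower bounds of \cite{CCCPS25,Min25}, with only a polylogarithmic loss.

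Theorem~\ref{thm:main} charges the verifier for the random bits it sends. Our second result makes them free and restricts only the prover.

\begin{theorem}\label{thm:coins}
Every public-coin IPP for monotonicity, or for unateness, with distance parameter $\eps_0$ satisfies $q\cdot(p+\log n)=\Omega(\sqrt n/\log n)$, regardless of $v$ and of the number of rounds.
\end{theorem}

Finally, Theorem~\ref{thm:main} is tight for unateness too, although testing unateness takes $\tilde\Theta(n^{2/3})$ queries \cite{CWX17,CW19}.

\begin{theorem}\label{thm:unate}
For every $\eps>0$, unateness has a two-message public-coin IPP with distance parameter $\eps$ and complexity $O(\sqrt n\log^3n/\eps^2)$.
\end{theorem}

Together with the tester of \cite{KMS18}, Theorems~\ref{thm:main} and~\ref{thm:unate} give the following.

\begin{corollary}
For every constant $\eps\in(0,\eps_0]$, the IPP complexity of monotonicity and the IPP complexity of unateness are both $\tilde\Theta(\sqrt n)$.
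\end{corollary}

We do not settle the regime in which both parties send $\mathrm{poly}(n)$ bits; see Section~\ref{sec:conclusion}.

\subsection{Technical Overview}

This subsection is informal, and the proofs do not rely on it.

\subsubsection{Talagrand Functions}

The hard functions of \cite{BB16} are built from about $2^{\sqrt n}$ random terms of size $\sqrt n$. The points that satisfy only the $u$-th term form a cell. In a no-instance, the value on this cell depends on a secret variable $s_u$. To notice this, an algorithm must query two points of one cell that differ in $s_u$. A random move that stays in the cell flips about $\sqrt n$ variables, which suggests a lower bound of $\sqrt n$. However, an algorithm can learn variables that are absent from the term and then flip all of them in a single move.

The multilevel construction of \cite{CCCPS25}, which extends \cite{CWX17}, limits the benefit of such long moves by using one secret variable for all cells. This is a weakness in the presence of a prover. A description of a few cells lets the verifier flip almost every variable inside them, and so exposes the common secret. To withstand a long proof we need exponentially many independent secrets, each of which takes $\tilde\Omega(\sqrt n)$ queries to find.

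\subsubsection{Filtered Talagrand Functions}

We return to one level and independent secrets, and we prevent long moves directly. Each term is intersected with its own \emph{filter}, a random monotone CNF that accepts a given point with probability about $e^{-\lambda}$. Its clauses have width $\sqrt n/\lambda$, so this probability varies by only a constant factor across the middle layers. To compensate, we use $e^\lambda$ times as many terms.

Learning that $x$ passes a filter shows only that the clauses falsified by $x$ are absent. A point $y$ at distance $\gg\lambda\sqrt n\log n$ from $x$ falsifies almost entirely different clauses. So $y$ passes with probability about $e^{-\lambda}$, even if the algorithm knows the term exactly. With $\lambda=\Theta(\log n)$, each query therefore tries only $\tilde O(\sqrt n)$ new candidates for the secret.

\subsubsection{Proof Overview of Theorem~\ref{thm:main}}

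Fixing the prover's strategy leaves an ordinary algorithm that rejects all far functions. We run it $K=2^{\Omega(\sqrt n)}$ times on one random monotone instance. Whatever the earlier runs saw, almost all cells are still untouched, and planting secrets in those cells would make the function far from unate. The next run cannot tell whether this was done, so it rejects with constant probability. It follows that one strategy works for only an $e^{-\Omega(K)}$ fraction of the monotone instances. There are only $2^{p2^v}$ strategies.

\subsubsection{Proof Overview of Theorem~\ref{thm:coins}}

With free coins there are too many strategies to count, so we track the value of the game as secrets are planted one cell at a time. A cheating prover would like to treat a secret cell as constant. The right constant depends on where the verifier will query the cell, and this is decided only during the protocol.

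We replace the prover's maximum by a soft maximum. As long as the cell is unlikely to be queried, the soft value is almost linear in the cell's contribution, so the choice of the constant can be postponed. Once the cell becomes likely to be queried, we sample a possible future and take the constant from the point at which that future enters the cell. The filter forces the real future to enter nearby.

\subsubsection{Proof Overview of Theorem~\ref{thm:unate}}

The verifier builds a list of $\sqrt n$ directions, each with a claimed orientation, and searches along them for a contradiction. Half of the list consists of uniformly random directions, oriented by the prover. The other half consists of directions that the verifier finds, and orients, by binary search. The first half catches violations that are spread over many directions, and the second half catches violations that are concentrated on few.

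\subsection{Previous Work}

Monotonicity testing was introduced in \cite{GGLRS00}. Adaptive lower bounds rose from $\tilde\Omega(n^{1/4})$ \cite{BB16} to $\tilde\Omega(n^{1/3})$ \cite{CWX17}, and then to $\Omega(n^{1/2-c})$ at a distance depending on $c$ \cite{CCCPS25}. Minzer \cite{Min25} deduced $n^{1/2-o(1)}$ at a fixed distance. We take from \cite{BB16,CWX17,CCCPS25} the framework of uniquely satisfied terms and secret variables, and the use of a stronger oracle whose answers leave a product distribution. ORs of many CNFs are classical examples of highly sensitive functions; see \cite{AL93}.

Merlin--Arthur proofs of proximity were introduced by Gur and Rothblum \cite{GR18}. Proving lower bounds by showing that one algorithm accepts few yes-instances goes back to the partial testing of Fischer, Goldhirsh and Lachish \cite{FGL14}; see also \cite{GLR18}. Our repeated runs are in the spirit of presampling \cite{Unr07}. Smoothing a maximum and replacing one variable at a time is Lindeberg's method, as in \cite{Cha05}. The edge search in Theorem~\ref{thm:unate} follows \cite{CS19,CW19}. We know of no earlier polynomial lower bound for proofs of proximity for Boolean monotonicity on the hypercube.

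\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} defines filtered Talagrand functions and proves their two main properties. Theorems~\ref{thm:main}, \ref{thm:coins} and~\ref{thm:unate} are proved in Sections~\ref{sec:main}, \ref{sec:coins} and~\ref{sec:unate}.

\section{Preliminaries}\label{sec:prelim}

We assume that $n$ is large and that $m:=\sqrt n$ is an integer. The general case follows by adding dummy variables, which changes neither the distance to monotonicity nor the distance to unateness. We write $|x|$ for the Hamming weight of $x$, and $x^{(i)}$ for $x$ with bit $i$ flipped. The \emph{middle layers} are the points with $\big||x|-n/2\big|\le m$. They make up a constant fraction of the cube. For $P\subseteq\zo^n$, let $D(P)$ be the set of coordinates that are not constant on $P$.

An edge of the cube is \emph{bichromatic} if $f$ differs at its endpoints. Its \emph{sign} is $+$ if $f$ increases along it and $-$ otherwise.

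\begin{definition}
In an IPP with distance parameter $\eps$, a randomized verifier with query access to $f$ exchanges bits with a prover, and the transcript determines who speaks next. If $f$ has the property, some prover makes the verifier accept with probability at least $2/3$. If $f$ is $\eps$-far from the property, every prover makes it accept with probability at most $1/3$. The bounds $p,v,q$ hold in every execution. The IPP is \emph{public-coin} if the verifier sends only fresh random bits. Such a verifier can postpone its queries, and any further coin tosses, to the end.
\end{definition}

Our lower bounds use only that monotone functions are accepted and that functions far from unate are rejected. They therefore apply to both properties. We need three standard tools.

\begin{fact}\label{fact:dist}
Suppose $f$ has a set of vertex-disjoint bichromatic edges, of which $X_i^{\pm}$ have direction $i$ and sign $\pm$. Then the distance of $f$ to unateness is at least $2^{-n}\sum_i\min(X_i^+,X_i^-)$.
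\end{fact}

Indeed, in each direction a unate function must differ from $f$ on an endpoint of every edge of one of the two signs.

\begin{lemma}[Harris \cite{Har60}]\label{lem:harris}
Under a product distribution on $\zo^k$, an increasing event $A$ and a decreasing event $B$ satisfy $\Pr[A\cap B]\le\Pr[A]\Pr[B]$.
\end{lemma}

\begin{lemma}[Theorem 1.9 of \cite{KMS18}, as sharpened in \cite{PRW22}]\label{lem:kms}
Let $f$ be $\eps$-far from monotone. Assign each decreasing edge to one of its endpoints in any way, and let $d(x)$ be the number of edges assigned to $x$. Then $\E_x\sqrt{d(x)}=\Omega(\eps)$.
\end{lemma}

\section{Filtered Talagrand Functions}\label{sec:construction}

The construction has a parameter $\lambda$ with $4\ln n\le\lambda\le m$. Set
\[
w=\lfloor m/\lambda\rfloor,\qquad \mu=\lambda(2/n)^w,\qquad N=\lceil2^me^\lambda\rceil,\qquad L=5\lambda m\ln n .
\]
All hidden constants are independent of $\lambda$.

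\subsection{Filtered Terms}

A random \emph{filtered term} is a function $G=T\wedge F$, where $T$ and $F$ are independent.
\begin{itemize}
\item The \emph{term} $T$ is the AND of a uniformly random set of $m$ variables.
\item The \emph{filter} $F$ is a CNF that contains each of the $n^w$ clauses $x_{i_1}\vee\dots\vee x_{i_w}$, indexed by $(i_1,\dots,i_w)\in[n]^w$, independently with probability $1-e^{-\mu}$.
\end{itemize}
Thus $G$ is monotone and has at most $2^{n-m}$ satisfying points. Any $k$ given clauses are all absent from $F$ with probability $e^{-\mu k}$.

A point $x$ in the middle layers falsifies $(n-|x|)^w$ clauses. Since $\mu(n-|x|)^w$ lies between $\lambda(1-2/m)^w$ and $\lambda(1+2/m)^w$, we have
\begin{equation}\label{eq:mass}
\lambda-2\le\mu(n-|x|)^w\le\lambda+3 .
\end{equation}
Also $\Pr[T(x)=1]=\prod_{j<m}\frac{|x|-j}{n-j}=\Theta(2^{-m})$, because each factor is $\frac12(1\pm O(1/m))$. Hence
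\begin{equation}\label{eq:prob}
\Pr[G(x)=1]=\Theta(1/N)\quad\text{for every $x$ in the middle layers.}
\end{equation}

\subsection{Distributions $\calD(U)$ and $\Dyes$}

For $U\subseteq[N]$, an instance from $\calD(U)$ is drawn as follows. Independently for each $u\in[N]$, draw a filtered term $G_u=T_u\wedge F_u$, a uniform bit $b_u$, and a uniform $s_u\in[n]$. The \emph{label} of $u$ is the function
\[
h_u(x)=b_u\oplus x_{s_u}\ \text{ if }u\in U,\qquad h_u(x)=b_u\ \text{ if }u\notin U .
\]
We call $u$ \emph{secret} in the first case and \emph{plain} in the second. The function $f$ equals $1$ above the middle layers and $0$ below them. In the middle layers,
\[
f(x)=\begin{cases}0&\text{if $x$ satisfies no $G_u$,}\\ h_u(x)&\text{if $x$ satisfies $G_u$ and no other filtered term,}\\ 1&\text{if $x$ satisfies at least two filtered terms.}\end{cases}
\]
Let $\Dyes=\calD(\emptyset)$. Every function in its support is monotone. Indeed, if $x\le y$ lie in the middle layers and $f(x)=1$, then $y$ satisfies either at least two filtered terms or the same single one as $x$.

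\subsection{Outcomes of Query Points}

Queries outside the middle layers have known answers, so we ignore them. In the analysis, a query $x$ is answered by a stronger oracle. It \emph{returns} the two smallest indices $u$ with $G_u(x)=1$, or all such indices if there are fewer than two. If there is exactly one, it also reveals $h_u(x)$. This answer determines $f(x)$.

An \emph{outcome} $\rmO$ is a set $Q$ of queries together with their answers. We consider only outcomes of positive probability. Let $P_u\subseteq Q$ be the set of queries on which $u$ was returned, so that
\[
\textstyle\sum_u|P_u|\le2|Q| .
\]
Let $R_u\subseteq Q$ be the set of queries whose answer shows that $G_u=0$. Call $u$ \emph{fresh} if $P_u=\emptyset$.

\begin{fact}\label{fact:product}
An instance has outcome $\rmO$ on $Q$ if and only if, for every $u$, we have $G_u=1$ on $P_u$, $G_u=0$ on $R_u$, and $h_u$ takes its revealed values, all of which are at points of $P_u$. Consequently, under $\calD(U)$ conditioned on $\rmO$, the $2N$ objects $G_u$ and $h_u$ are still independent.
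\end{fact}

\subsection{Jumps}

\begin{definition}
A new query $y$ \emph{jumps at $u$} if the oracle returns $u$ on $y$, the set $P_u$ was nonempty before this query, and $y$ has Hamming distance more than $L$ from every point of that set.
\end{definition}

If no query jumps at $u$, then each point added to $P_u$ after the first adds at most $L$ coordinates to $D(P_u)$. So for nonempty $P_u$,
\begin{equation}\label{eq:danger}
|D(P_u)|\le(|P_u|-1)L .
\end{equation}
The purpose of the filters is to make jumps unlikely.

\begin{lemma}\label{lem:jump}
Let $\rmO$ be an outcome, of any size, with $|P_u|\le n$. Let $y$ be a point in the middle layers at distance more than $L$ from every point of $P_u$. Under any $\calD(U)$ we have $\Pr[G_u(y)=1\mid\rmO]\le e^{3-\lambda}$.
\end{lemma}

\begin{proof}
Condition also on $T_u$. By Fact~\ref{fact:product}, the filter $F_u$ is then subject to two conditions:
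\begin{enumerate}
\item it contains no clause falsified by a point of $P_u$;
\item for every $z\in R_u$ with $T_u(z)=1$, it contains a clause falsified by $z$.
\end{enumerate}
Given the first condition, the remaining clauses are present independently. The second condition is increasing in the set of clauses, and the event $F_u(y)=1$ is decreasing. By Lemma~\ref{lem:harris}, the conditional probability that $F_u(y)=1$ is at most $e^{-\mu k}$, where $k$ counts the clauses falsified by $y$ and by no point of $P_u$.

A point $x\in P_u$ shares at most $n/2+m-L/2$ zeros with $y$. So $\mu$ times the number of clauses falsified by both is at most
\[
\lambda\exp\big(-w(L-2m)/n\big)\le\lambda n^{-2},
\]
using $w\ge m/(2\lambda)$ and $L-2m\ge4\lambda m\ln n$. With \eqref{eq:mass}, this gives $\mu k\ge\lambda-2-\lambda/n\ge\lambda-3$.
\end{proof}

\subsection{Distance to Unateness}

Planting secrets makes the function far from unate, even after exponentially many queries have been answered.

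\begin{lemma}\label{lem:far}
There is a constant $\eps_0\in(0,1)$ with the following property. Let $\rmO$ be an outcome with $|Q|\le2^{m/4}$, and let $U$ be a set of at least $N/3$ fresh indices. Under $\calD(U)$ conditioned on $\rmO$, the function $f$ is $\eps_0$-far from unate with probability at least $\eps_0$.
\end{lemma}

\begin{proof}
For fresh $u$, the only condition on $G_u$ is that it vanishes on $R_u$. By \eqref{eq:prob} this has probability $1-O(|Q|/N)\ge1/2$. So $\Pr[G_u(x)=1\mid\rmO]=O(1/N)$ throughout the middle layers.

Call a point $x$ of the middle layers \emph{remote} if it has distance at least $n/4$ from every point of $Q$. This excludes at most $|Q|e^{-n/8}2^n=o(2^n)$ points. A remote $x$ shares at most $3n/8+m\le0.76|x|$ ones with each $z\in Q$. So, given $T_u(x)=1$, the probability that some $z\in Q$ satisfies $T_u$ is at most $2^{m/4}\cdot0.76^m=o(1)$. Since $F_u$ is independent of $T_u$, \eqref{eq:prob} gives $\Pr[G_u(x)=1\mid\rmO]=\Omega(1/N)$ for fresh $u$ and remote $x$.

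For $u\in U$, let $X_u$ be the set of edges in direction $s_u$ whose two endpoints lie in the middle layers, satisfy $G_u$, and satisfy no other fresh filtered term. All these edges, over all $u$, are vertex-disjoint. There are $\Omega(n2^n)$ pairs $(x,i)$ such that $x$ is remote, $x_i=0$, and $x^{(i)}$ is in the middle layers. The edge $\{x,x^{(i)}\}$ belongs to $X_u$ if $s_u=i$, $G_u(x)=1$, and no other fresh filtered term accepts $x^{(i)}$. This has conditional probability at least
\[
\frac1n\cdot\Omega(1/N)\cdot\big(1-O(1/N)\big)^N=\Omega\Big(\frac1{nN}\Big).
\]
Hence $\E\sum_u|X_u|=\Omega(2^n)$. Now delete from each $X_u$ the edges with an endpoint that satisfies a non-fresh filtered term. This removes at most $2|Q|2^{n-m}=o(2^n)$ edges in total.

The remaining edges of $X_u$ are all increasing if $b_u=0$ and all decreasing if $b_u=1$. These bits are uniform and independent of the sets $X_u$. In the notation of Fact~\ref{fact:dist}, Cauchy--Schwarz gives
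\[
\E_b\sum_i|X_i^+-X_i^-|\le\Big(n\sum_u|X_u|^2\Big)^{1/2}\le\big(n\cdot2^{n-m}\cdot2^n\big)^{1/2}=o(2^n).
\]
Since $2\min(X_i^+,X_i^-)=X_i^++X_i^--|X_i^+-X_i^-|$, the expected distance to unateness is at least a positive constant $2\eps_0$. The distance is at most $1$, so the lemma follows.
\end{proof}

\section{Lower Bounds for Interactive Proofs}\label{sec:main}

In this section $\lambda=4\ln n$ and
\[
q_0=\Big\lfloor\frac{\eps_0n}{10L}\Big\rfloor=\Theta\Big(\frac{\sqrt n}{\log^2n}\Big).
\]
Call a randomized algorithm \emph{sound} if it makes at most $q_0$ queries and accepts every function that is $\eps_0$-far from unate with probability at most $1/3$. Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}\label{lem:onerun}
Let $\ALG$ be sound, and let $\rmO$ be an outcome with $|Q|\le2^{m/4}$. Under $\Dyes$ conditioned on $\rmO$, the algorithm $\ALG$ rejects with probability at least $\eps_0/3$.
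\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:onerun}]
Say that a sound algorithm \emph{covers} $f$ if it rejects $f$ with probability at most $\eps_0/12$. We first show that it covers very few instances.

Draw $f\sim\Dyes$ and run the algorithm on it $K=\lfloor2^{m/4}/q_0\rfloor$ times, with independent coins. By Lemma~\ref{lem:onerun}, each run rejects with probability at least $\eps_0/3$ given the coins and oracle answers of all earlier runs. So the number of rejections dominates $\mathrm{Bin}(K,\eps_0/3)$, and it is at most $\eps_0K/6$ with probability at most $e^{-\eps_0K/24}$. On a covered function, Markov's inequality shows that it is at most $\eps_0K/6$ with probability at least $1/2$. Therefore
\begin{equation}\label{eq:cover}
\Pr_{f\sim\Dyes}[f\text{ is covered}]\le2e^{-\eps_0K/24}.
\end{equation}

Now consider an IPP with $q\le cq_0$, for a small constant $c$. A deterministic prover strategy can lead to at most $2^v$ complete transcripts, each containing at most $p$ prover bits. So there are at most $2^{p2^v}$ distinct strategies. For each one, consider the algorithm that simulates the protocol against it a constant number of times and takes the majority. If $c$ is small enough, all these algorithms are sound, and every monotone function is covered by one of them. By \eqref{eq:cover},
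\[
2^{p2^v}\cdot2e^{-\eps_0K/24}\ge1 .
\]
Hence $p2^v=\Omega(K)>2^{\sqrt n/5}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:onerun}}

Let $U$ be the set of indices that are fresh in $\rmO$, so $|U|\ge N-2|Q|\ge N/3$. We compare $\Dyes$ with $\calD(U)$, both conditioned on $\rmO$. By Lemma~\ref{lem:far}, $\ALG$ accepts under the second distribution with probability at most $1-2\eps_0/3$.

Fix the coins of $\ALG$, and extend $\rmO$ by its queries. Call the run \emph{safe} if no query jumps at an index of $U$. During the run $\sum_{u\in U}|P_u|\le2q_0$. So by Lemma~\ref{lem:jump}, the run is unsafe with probability at most $2q_0^2e^{3-\lambda}=o(1)$.

Take a safe run that is possible under $\Dyes$, and compare its probabilities under the two distributions using Fact~\ref{fact:product}. The factors are the same except for the labels of those $u\in U$ for which some value of $h_u$ was revealed. For such a $u$, all revealed values are equal. They have probability $1/2$ when $u$ is plain. When $u$ is secret, by \eqref{eq:danger}, they have probability at least
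\[
\tfrac12\Pr[s_u\notin D(P_u)]\ge\tfrac12\big(1-|P_u|L/n\big).
\]
So the run is at least $1-2q_0L/n\ge1-\eps_0/5$ times as likely under $\calD(U)$ as under $\Dyes$. Summing over safe accepting runs and averaging over the coins, $\ALG$ accepts under $\Dyes$ with probability at most
\[
1-2\eps_0/3+\eps_0/5+o(1)\le1-\eps_0/3 .
\]
This proves the lemma. \qed

\section{Lower Bounds with Free Public Coins}\label{sec:coins}

We now prove Theorem~\ref{thm:coins}. Let $\alpha=\eps_0/10$. After a constant number of sequential repetitions, both errors of the protocol are at most $\alpha$. We may assume that $p,q\ge1$ and $q(p+\ln n)\le m/\ln n$, since otherwise there is nothing to prove. Set
\[
\lambda=2p+10\ln n,\qquad\beta=p/\alpha,\qquad\delta=n^{-2}.
\]
Note that $\lambda\le m$ and $pq\beta\delta=o(1)$.

View the protocol as a tree in which $p+1$ levels of \emph{coin nodes} alternate with $p$ levels of binary \emph{prover nodes}. The coin levels use independent uniform strings $r=(r_0,\dots,r_p)$. Each leaf is a deterministic algorithm with at most $q$ queries.

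Define the \emph{soft value} $V_f$ of each node as follows. At a leaf it is $1$ if the leaf accepts $f$, and $0$ otherwise. At a coin node it is the average over the children. At a prover node $\sigma$ with children $\sigma_0,\sigma_1$ it is given by
\[
e^{\beta V_f(\sigma)}=\tfrac12\big(e^{\beta V_f(\sigma_0)}+e^{\beta V_f(\sigma_1)}\big).
\]
Each prover node loses at most $(\ln2)/\beta$ compared with the maximum. So the soft value of the root, written $V_f$, lies between $\mathrm{opt}_f-\alpha$ and $\mathrm{opt}_f$, where $\mathrm{opt}_f$ is the best acceptance probability.

The \emph{play for $f$} is the random path that takes uniform steps at coin nodes, and moves from a prover node $\sigma$ to its child $\sigma'$ with probability $\frac12e^{\beta(V_f(\sigma')-V_f(\sigma))}$. Let $\phi(t)=(e^{\beta t}-1)/\beta$. For any other function $g$, the difference $\xi=V_g-V_f$ satisfies
\begin{equation}\label{eq:rec}
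\xi(\sigma)=\E[\xi(\sigma')]\ \text{ at coin nodes},\qquad\phi(\xi(\sigma))=\E[\phi(\xi(\sigma'))]\ \text{ at prover nodes},
\end{equation}
where $\sigma'$ is the next node of the play for $f$. This recursion is monotone in the values at the children. By Jensen's inequality, $\xi(\sigma)\ge\E[\xi(\sigma')]$ at every internal node. Therefore
\begin{equation}\label{eq:jensen}
V_g(\sigma)\ge V_f(\sigma)-\Pr[\text{the play for $f$ from $\sigma$ ends at a leaf that accepts $f$ and rejects $g$}].
\end{equation}

\subsection{Planting One Secret}

Fix an index $u$, all filtered terms, and all labels except $h_u$. Let $f_b$ be the function with $h_u=b$, and let $f_{b,s}$ be the function with $h_u(x)=b\oplus x_s$.

A leaf \emph{hits} $u$ if the oracle returns $u$ on one of its queries. Its \emph{entry point} is the first such query. Whether a leaf hits $u$, and its entry point, do not depend on $h_u$. Let $\pi_b(\sigma)$ be the probability that the play for $f_b$ from $\sigma$ hits $u$, and write $\pi_b$ for its value at the root.

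Call $\sigma$ \emph{heavy} if $\max(\pi_0(\sigma),\pi_1(\sigma))\ge\delta$. The \emph{frontier} consists of the heavy nodes with no heavy proper ancestor. A leaf that hits $u$ is heavy, so every play that hits $u$ passes through exactly one frontier node. Suppose each frontier node $\tau$ is given an \emph{anchor} $a_\tau\in\zo^n$. In the play for $f_b$, define
\[
\ell_b=\frac1n\,\E\Big[\mathbf 1[\text{the play hits }u]\cdot\big|D(P_u\cup\{a_\tau\})\big|\Big],
\]
where $\tau$ is the frontier node of the play and $P_u$ comes from running its leaf on $f_b$.

\begin{lemma}\label{lem:plant}
For every choice of anchors, and for uniform $b\in\zo$ and $s\in[n]$,
\[
\E_{b,s}\big[V_{f_{b,s}}\big]\ge\E_b\big[V_{f_b}\big]-(\ell_0+\ell_1)-O(p\beta\delta)\cdot(\pi_0+\pi_1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coins} assuming Lemma~\ref{lem:plant}]
Let $\calD_\theta$ be $\calD(U)$ for a random $U$ that contains each index independently with probability $\theta$. Let $\Phi(\theta)=\E_{f\sim\calD_\theta}[V_f]$. Completeness gives $\Phi(0)\ge1-2\alpha$. Soundness and Lemma~\ref{lem:far}, applied to the empty outcome, give
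\[
\Phi(1/2)\le1-(\eps_0-o(1))(1-\alpha)\le1-8\alpha .
\]
We will show that
\begin{equation}\label{eq:deriv}
-\Phi'(\theta)\le8qL/n+o(1)\qquad\text{uniformly for }\theta\in[0,1/2].
\end{equation}
Then $qL/n=\Omega(1)$, which is the theorem.

We choose the anchors at random. For each $u$ and each frontier node $\tau$, take the least $b$ with $\pi_b(\tau)\ge\delta$. Sample a play for $f_b$ from $\tau$, conditioned on hitting $u$, and let $a_\tau$ be its entry point. This rule does not look at $h_u$.

The derivative $\Phi'(\theta)$ is the sum over $u$ of the expected change in $V_f$ when $u$ is switched from plain to secret. Consider the experiment that draws $f\sim\calD_\theta$, the anchors, and a play for $f$. Each $u$ is plain with probability at least $1/2$, and a leaf hits at most $2q$ indices. So Lemma~\ref{lem:plant} gives
\begin{equation}\label{eq:sum}
-\Phi'(\theta)\le\frac4n\,\E\Big[\sum_{u\text{ plain and hit}}\big|D(P_u\cup\{a^u\})\big|\Big]+O(pq\beta\delta),
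\end{equation}
where $a^u$ is the anchor of the frontier node for $u$ on the play.

Call a pair $(r,r')$ of coin sequences \emph{bad} for an instance if running some leaf with coins $r$, followed by some leaf with coins $r'$, produces a jump. There are $4^p$ such pairs of leaves, and each pair makes at most $2q$ queries. By Lemma~\ref{lem:jump}, a fixed $(r,r')$ is bad with probability at most
\[
\eta:=4^p\cdot8q^2e^{3-\lambda}=O(n^{-9}).
\]
For $0\le t\le p+1$, let $B_t(r)$ be the probability that $(r,r')$ is bad for the given instance, when $r'$ keeps the first $t$ strings of $r$ and redraws the rest. The coins $r$ of the play are independent of the instance, so $\E[B_t(r)]\le\eta$.

Fix the instance and the play, and let $u$ be plain and hit. The coins $r'$ of the play that defines $a^u$ agree with $r$ up to the frontier node. After that node they are uniform strings conditioned on an event of probability at least $\delta$. So $(r,r')$ is bad with probability at most $\sum_tB_t(r)/\delta$. If it is not bad, run the leaf of the actual play and then the leaf that defines $a^u$. The next point added to $P_u$ is $a^u$, and there is no jump, so $|D(P_u\cup\{a^u\})|\le|P_u|L$ by \eqref{eq:danger}.

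The expectation in \eqref{eq:sum} is therefore at most $2qL+2qn(p+2)\eta/\delta=2qL+o(1)$. This proves \eqref{eq:deriv}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:plant}}

Let $\Delta=V_{f_1}-V_{f_0}$. By \eqref{eq:jensen}, $-\pi_0(\sigma)\le\Delta(\sigma)\le\pi_1(\sigma)$ at every node.

\medskip\noindent\textbf{At the frontier.}
Fix a frontier node $\tau$ and a pair $(b,s)$, and put $c=b\oplus(a_\tau)_s$. Suppose the run of a leaf on $f_c$ has $s\notin D(P_u\cup\{a_\tau\})$. Then $b\oplus y_s=c$ for all $y\in P_u$, so the leaf behaves in the same way on $f_{b,s}$. Let $\ell_{c,s}(\tau)\le\pi_c(\tau)$ be the probability that $s\in D(P_u\cup\{a_\tau\})$ in the play for $f_c$ from $\tau$. By \eqref{eq:jensen},
\begin{equation}\label{eq:frontier}
V_{f_{b,s}}(\tau)-V_{f_0}(\tau)\ \ge\ \xi_{b,s}(\tau):=c\,\Delta(\tau)-\ell_{c,s}(\tau).
\end{equation}
For each $\tau$, the pair $(c,s)$ is uniform when $(b,s)$ is. If the root is heavy, averaging \eqref{eq:frontier} already proves the lemma. So assume that it is not.

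\medskip\noindent\textbf{Above the frontier.}
Call a node \emph{early} if neither it nor any ancestor is heavy. Early leaves do not hit $u$. Given values $\xi$ on the frontier, extend them to the early nodes by putting $0$ at early leaves and applying \eqref{eq:rec} with the play for $f_0$. The extension of $\Delta$ is $\Delta$ itself. By monotonicity of the recursion, the extension of $\xi_{b,s}$ is a lower bound for $V_{f_{b,s}}-V_{f_0}$.

For a frontier node $\tau$, let $\psi_\tau=\phi$ if its parent is a prover node, and let $\psi_\tau$ be the identity otherwise. Put $\kappa_\tau=\psi_\tau'(\Delta(\tau))$. The function $\psi_\tau$ is convex and increasing, with $\psi_\tau(0)=0$ and $\psi_\tau'(0)=1$. Dropping $\tau$ from the notation, for every $\ell\ge0$ we thus have
\begin{equation}\label{eq:convex}
\Delta\le\psi(\Delta)\le\kappa\Delta,\qquad-\ell\le\psi(-\ell)\le0,\qquad\psi(\Delta)-\kappa\ell\le\psi(\Delta-\ell)\le\psi(\Delta).
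\end{equation}
In particular, both $\xi=\Delta$ and $\xi=\xi_{b,s}$ satisfy
\begin{equation}\label{eq:adm}
|\psi_\tau(\xi(\tau))|\le\pi_0(\tau)+\kappa_\tau\pi_1(\tau)\quad\text{on the frontier.}
\end{equation}

Let $\Pr_b[\tau\mid\sigma]$ be the probability that the play for $f_b$ from an early node $\sigma$ reaches $\tau$. The ratio $\Pr_1/\Pr_0$ is the product, over the prover steps of the path, of $e^{\beta(\Delta(\text{child})-\Delta(\text{parent}))}$. Early nodes have $|\Delta|\le\delta$, so
\begin{equation}\label{eq:ratio}
\kappa_\tau\Pr\nolimits_0[\tau\mid\sigma]\le e^{2p\beta\delta}\Pr\nolimits_1[\tau\mid\sigma]\le2\Pr\nolimits_1[\tau\mid\sigma].
\end{equation}
Summing over the frontier, define
\[
\Lambda_\xi(\sigma)=\sum_\tau\Pr\nolimits_0[\tau\mid\sigma]\,\psi_\tau(\xi(\tau)),\qquad
M(\sigma)=\sum_\tau\Pr\nolimits_0[\tau\mid\sigma]\big(\pi_0(\tau)+\kappa_\tau\pi_1(\tau)\big).
\]
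By \eqref{eq:adm} and \eqref{eq:ratio}, $|\Lambda_\xi(\sigma)|\le M(\sigma)\le\pi_0(\sigma)+2\pi_1(\sigma)\le3\delta$.

\begin{claim}\label{claim:linear}
Suppose $\xi$ satisfies \eqref{eq:adm}, and let $\sigma$ be an early node with $k$ prover levels at or below it. Then $|\xi(\sigma)-\Lambda_\xi(\sigma)|\le24k\beta\delta M(\sigma)$.
\end{claim}

\begin{proof}
We use induction from the leaves, recalling that $p\beta\delta=o(1)$. At an early leaf both sides are $0$. At a coin node the claim follows by averaging, since frontier children contribute no error.

Let $\sigma$ be a prover node. For an early child $\sigma'$, induction gives $|\xi(\sigma')|\le2M(\sigma')\le6\delta$. Hence
\[
|\phi(\xi(\sigma'))-\xi(\sigma')|\le\beta\,\xi(\sigma')^2\le12\beta\delta M(\sigma').
\]
Frontier children again contribute no error. So by \eqref{eq:rec}, the number $y=\phi(\xi(\sigma))$ satisfies $|y-\Lambda_\xi(\sigma)|\le(24k-12)\beta\delta M(\sigma)$. Then $|y|\le2M(\sigma)\le6\delta$, and so $|\phi^{-1}(y)-y|\le\beta y^2\le12\beta\delta M(\sigma)$. Adding the two errors proves the claim.
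\end{proof}

By \eqref{eq:convex} and the uniformity of $(c,s)$,
\[
\E_{b,s}\big[\psi_\tau(\xi_{b,s}(\tau))\big]\ge\tfrac12\psi_\tau(\Delta(\tau))-\tfrac12\E_s\big[\ell_{0,s}(\tau)+\kappa_\tau\ell_{1,s}(\tau)\big].
\]
Sum this over the frontier with the weights $\Pr_0[\tau\mid\text{root}]$ and use \eqref{eq:ratio}. At the root we get $\E_{b,s}[\Lambda_{\xi_{b,s}}]\ge\frac12\Lambda_\Delta-(\ell_0+\ell_1)$. Applying Claim~\ref{claim:linear} to each $\xi_{b,s}$ and to $\Delta$ gives
\[
\E_{b,s}\big[V_{f_{b,s}}\big]-V_{f_0}\ge\tfrac12\big(V_{f_1}-V_{f_0}\big)-(\ell_0+\ell_1)-O(p\beta\delta)(\pi_0+\pi_1).
\]
This proves the lemma. \qed

\section{An Interactive Proof for Unateness}\label{sec:unate}

We now prove Theorem~\ref{thm:unate}. Let $A=\lceil\log_2n\rceil$ and $\Inf_j=\Pr_x[f(x)\ne f(x^{(j)})]$.

\subsection{The Protocol}

The subroutine $\Edge(S)$ takes a list $S=(j_1,\dots,j_m)$ with entries in $[n]\cup\{\bot\}$. It draws a uniform \emph{scale} $a\in[A]$ and keeps each position independently with probability $2^{-a}$. It then walks $x^0,\dots,x^m$ from a uniform point $x^0$. Step $t$ flips bit $j_t$ if position $t$ is kept and $j_t\ne\bot$, and stays put otherwise. If $f(x^0)\ne f(x^m)$, binary search finds a step $t$ that crosses a bichromatic edge, and the subroutine returns $t$ and the sign of that edge. Otherwise it returns nothing. It makes $O(\log n)$ queries.

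A \emph{random entry} is produced in one of two ways, each with probability $1/2$.
\begin{itemize}
\item Take a uniform direction. Its sign is supplied by the prover.
\item Run $\Edge$ on a uniform list in $[n]^m$. Take the direction and sign of the edge found, or $\bot$ if there is none.
\end{itemize}
Let $\nu(j)$ be the probability that a random entry has direction $j$, and let $J=m\sum_j\nu(j)\Inf_j$. Let $C$ be a large constant and $R=\lceil CA^2/\eps^2\rceil$. The protocol is as follows.
\begin{enumerate}
\item The verifier sends $Rm$ independent uniform directions. The prover returns a sign for each.
\item The verifier draws $Cm$ independent pairs $(j,x)$, with $j\sim\nu$ and $x$ uniform; this needs no signs. It rejects if more than $1.5C$ of them have $j\ne\bot$ and $f(x)\ne f(x^{(j)})$.
\item The verifier performs $R$ trials. In each, it builds a list $S$ of $m$ independent random entries, using a new direction from Step 1 whenever one is needed. It runs $\Edge(S)$ independently $m$ times. It rejects if some run returns a position with a sign different from the one stored there.
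\end{enumerate}
If it has not rejected, the verifier accepts. The complexity is $O(Rm\log n)=O(\sqrt n\log^3n/\eps^2)$.

The count in Step 2 is binomial with mean $CJ$. So Step 2 rejects with probability at most $1/3$ if $J\le1$, and with probability at least $2/3$ if $J\ge2$.

Suppose $f$ is unate. Then $\Inf_j$ is the absolute value of the $j$-th degree-one Fourier coefficient of $(-1)^f$, so $\sum_j\Inf_j^2\le1$ and $\sum_j\Inf_j\le m$. A union bound over the steps of the walk gives $\nu(j)\le\frac1{2n}+\frac{\Inf_j}{2m}$. Hence $J\le1$. If the prover sends the true orientations, Step 3 never rejects. This proves completeness.

\subsection{Proof of Soundness}

Let $f$ be $\eps$-far from unate. We may assume that $J\le2$.

\medskip\noindent\textbf{Weights of edges.}
Let $\rho$ be either $\nu$ or the uniform distribution on $[n]$. Consider the walk from $x$ at scale $a$, along a list with independent entries from $\rho$. Let $\gamma_{\rho,a}(x)$ be $2^a$ times the expected number of its steps that cross a bichromatic edge. Then $\gamma_{\rho,a}(x)\le m$. Since $\rho(j)\le2\nu(j)$, we also have $\E_x[\gamma_{\rho,a}(x)]=m\sum_j\rho(j)\Inf_j\le4$. Put
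\[
\gamma(x)=1+\sum_{\rho,a}\gamma_{\rho,a}(x),\qquad\text{so that}\qquad\gamma(x)\le3Am\quad\text{and}\quad\E_x[\gamma(x)]\le9A .
\]
For an edge $e$, let $\gamma(e)$ be the larger value of $\gamma$ at its endpoints. Choose $a(e)\in[A]$ with $100\gamma(e)\le2^{a(e)}<200\gamma(e)$. Summing over the bichromatic edges of direction $j$ and sign $\pm$, define
\[
W_j^\pm=\sum_e\frac1A\cdot2^{-a(e)}\cdot\frac2{2^n},\qquad W_j=\min(W_j^+,W_j^-).
\]

\begin{claim}\label{claim:weight}
$\sum_jW_j=\Omega(\eps^2/A^2)$.
\end{claim}

\begin{proof}
Negate variables so that, in every direction, the minimum is attained by the decreasing edges. The resulting function is $\eps$-far from monotone. Assign each decreasing edge to the endpoint with larger $\gamma$. By Lemma~\ref{lem:kms} and Cauchy--Schwarz,
\[
\Omega(\eps^2)\le\Big(\E\sqrt{d(x)}\Big)^2\le\E\big[d(x)/\gamma(x)\big]\cdot9A .
\]
Finally, $\sum_jW_j\ge\E[d(x)/\gamma(x)]/(100A)$.
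\end{proof}

\noindent\textbf{Finding an edge.}
Fix a position $t$ and a list with $j_t=j$. Let $E^\pm$ be the event that step $t$ crosses a bichromatic edge $e$ of sign $\pm$ and the scale is $a(e)$. The point $x^{t-1}$ is uniform and independent of the list, the scale and the kept positions. So $\Pr[E^\pm]=W_j^\pm$, whatever the other entries are.

Now let the other entries be drawn independently from $\rho$, and condition on $E^\pm$ and on $x^{t-1}$. The steps before $t$, read backward, and the steps after $t$ form two walks at scale $a(e)$ from the endpoints of $e$, each with fewer than $m$ steps. One of them crosses a bichromatic edge with probability at most $2\gamma(e)2^{-a(e)}\le1/50$. If neither does, $\Edge$ returns $(t,\pm)$. This has two consequences.

First, take $\rho$ uniform and sum over $t$. An entry of the second kind has direction $j$ with probability at least $(m/n)\cdot W_j/2$. Therefore
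\begin{equation}\label{eq:nu}
m\,\nu(j)\ge\max\Big(\frac1{2m},\frac{W_j}4\Big).
\end{equation}

Second, take $\rho=\nu$. Call position $t$ \emph{good} for $S$ if $j_t\ne\bot$ and $\Edge(S)$ returns each of $(t,+)$ and $(t,-)$ with probability at least $W_{j_t}/2$. By Markov's inequality, given $j_t\ne\bot$, each sign fails this requirement with probability at most $1/25$. So $t$ is good with conditional probability at least $0.9$.

\medskip\noindent\textbf{One trial.}
Let $z_j=\min(1,mW_j)$ and $z_\bot=0$. By \eqref{eq:nu}, $m\nu(j)z_j\ge W_j/4$ for every $j$. By Claim~\ref{claim:weight}, we can scale the $z_j$ down so that
\[
\zeta:=m\sum_j\nu(j)z_j\quad\text{satisfies}\quad\zeta=\Omega(\eps^2/A^2)\ \text{ and }\ \zeta\le1 .
\]
Whatever signs are stored, one run of $\Edge(S)$ leads to rejection with probability at least $\sum_{t\text{ good}}W_{j_t}/2$. Since $e^{-z/2}\le1-z/3$ on $[0,1]$, the trial rejects with probability at least
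\[
\Psi(S):=1-\prod_{t\text{ good}}(1-z_{j_t}/3)\ \ge\ \frac13\sum_{t\text{ good}}z_{j_t}-\frac19\sum_{t<t'}z_{j_t}z_{j_{t'}} .
\]
The entries are independent, so $\E[\Psi(S)]\ge0.3\zeta-\zeta^2/18\ge\zeta/5$.

The bound $\Psi(S)$ does not depend on the prover's message, and the $R$ lists of directions are independent. Hence every prover passes Step 3 with probability at most $(1-\zeta/5)^R\le1/3$. This proves Theorem~\ref{thm:unate}. \qed

\section{Conclusion}\label{sec:conclusion}

We determined the IPP complexity of monotonicity and of unateness up to polylogarithmic factors. A prover saves at most such a factor for monotonicity, and saves a factor of about $n^{1/6}$ for unateness.

Two questions remain open. First, when the verifier's coins are free, Theorem~\ref{thm:coins} bounds only the product of $p$ and $q$. We do not know whether $p+q=\tilde\Omega(\sqrt n)$ in that model. Second, our theorems give no useful bound when both parties may send $\mathrm{poly}(n)$ bits. Does monotonicity have an IPP with polynomial communication and $n^{1/2-\Omega(1)}$ queries?

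\end{document}
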